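\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\title[A short proof of the theorem on inner balayage]{A short proof of the theorem on inner balayage\\ of Radon measures of infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 31C15}
\keywords{Inner balayage; perfect kernels; domination and maximum principles; Gauss functional}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zorii's theorem on the existence, uniqueness, and characterizations of the inner balayage of a Radon measure $\omega$, possibly of infinite energy, to an arbitrary subset $A$ of a locally compact space. The swept measure is constructed directly on $A$, by truncating a minimizing sequence for the Gauss functional. No earlier result on balayage is used, not even for compact sets or for measures of finite energy. The proof does not need the continuity assumption on the potential of $\omega$, and it shows, with no further hypotheses, that the swept measure minimizes the Gauss functional.
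\end{abstract}

\maketitle

\section{Introduction and general conventions}\label{sec-intr}

We are concerned with sweeping a positive Radon measure $\omega$, whose energy may be infinite, onto an arbitrary subset $A$ of a locally compact Hausdorff space $X$. For a perfect kernel with the domination and Ugaheri maximum principles, Zorii \cite[Theorem~2.5]{Z4} proved that the inner balayage $\omega^A$ exists, is unique, and has four further characterizations. Her hypotheses are that $\omega$ is bounded, and that its potential $U^\omega$ is bounded on $A$ and continuous on the compact subsets of $A$. We prove this theorem starting from the definitions (Theorem~\ref{th1}).

The subject goes back to Cartan's Newtonian theory \cite{Ca}. For general kernels, Fuglede \cite{F2} treated balayage to quasiclosed sets and outer balayage by quasitopological methods. Inner balayage of measures of finite energy was developed in \cite{Z1,Z2}, and it was extended in \cite{Z3} to measures of infinite energy under a closedness condition on $A$. That condition was removed in \cite{Z4}.

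The proof in \cite{Z4} has three layers. First, it takes from \cite{Z3} the balayage to compact $K\subset A$, obtained by minimizing the Gauss functional with the aid of vague compactness and the continuity of $U^\omega|_K$. Next, it passes from $K$ to $A$, using the convergence of potentials nearly everywhere along subsequences and the countable subadditivity of inner capacity. Finally, it deduces the symmetry relation and the extremal properties from the finite energy theory of \cite{Z1,Z2}.

We replace these layers by one observation (Lemma~\ref{l-key}). If $\mu$ minimizes $\|\mu\|^2-2\int g\,d\mu$ up to an error $t^4$, then the part of $\mu$ lying in the set $\{(1-t)U^\mu>g\}$ has energy norm at most $t$. Once this part is discarded and the rest is multiplied by $1-t$, the maximum principles become applicable. No exact minimizer is required, so neither compactness of the set nor continuity of $g$ plays any role. The same lemma supplies the two auxiliary objects that we need, namely the balayage of measures of finite energy and the capacitary measures of compact sets. The argument also yields \cite[Theorem~2.7]{Z4} without the additional assumptions made there.

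Several ingredients are borrowed. The use of the parallelogram identity on a minimizing sequence is classical; compare the construction of inner capacitary measures in \cite[Section~4.1]{F1}. The Gauss functional of a general function $g$, and the measures $\sigma$ with $U^\sigma\leqslant g$ $\sigma$-a.e., are studied in \cite[Section~2.2]{F2}. Restricting a measure to a sublevel set of its potential is an old device, and the two variations in Lemma~\ref{l-key} are those usually applied to exact minimizers, as in \cite[Section~2.1]{Z3}. The mass estimate \eqref{chain} and, in a narrower setting, the identity \eqref{square} are also found there. What we add is the truncation of approximate minimizers, and the direct derivation of the whole theorem from it.

\subsection{General conventions}\label{sec-conv}
The notation follows \cite{Z4}. Fix a symmetric, lower semicontinuous (l.s.c.) kernel $\kappa:X\times X\to[0,\infty]$. The cone $\mathfrak M^+$ of positive Radon measures on $X$ carries the \emph{vague} topology, that of convergence on continuous functions of compact support. For $\mu,\nu\in\mathfrak M^+$, the \emph{potential} $U^\mu(x):=\int\kappa(x,y)\,d\mu(y)$ is l.s.c., and the \emph{mutual energy} is
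\[I(\mu,\nu):=\int\kappa\,d(\mu\otimes\nu)=\int U^\mu\,d\nu=\int U^\nu\,d\mu.\]

The kernel is always supposed to be \emph{perfect}. This means, first, that it is strictly positive definite, so that $\langle\mu,\nu\rangle:=I(\mu,\nu)$ extends to an inner product on the space $\mathcal E$ of signed measures of finite energy. The corresponding norm $\|\cdot\|$ defines the \emph{strong} topology. Second, the cone $\mathcal E^+:=\mathcal E\cap\mathfrak M^+$ is strongly complete, and strong convergence in $\mathcal E^+$ implies vague convergence.

The \emph{domination principle} and \emph{$h$-Ugaheri's maximum principle}, where $h\in[1,\infty)$, are the implications
\begin{align*}
U^\mu\leqslant U^\nu\quad\mu\text{-a.e.}&\quad\Longrightarrow\quad U^\mu\leqslant U^\nu\quad\text{on }X,\\
U^\mu\leqslant c\quad\mu\text{-a.e.}&\quad\Longrightarrow\quad U^\mu\leqslant hc\quad\text{on }X,
\end{align*}
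respectively, for all $\mu\in\mathcal E^+$, $\nu\in\mathfrak M^+$, and $c\in(0,\infty)$.

For $A\subset X$, let $\mathcal E^+(A)$ consist of those $\mu\in\mathcal E^+$ for which $X\setminus A$ is locally $\mu$-negligible, and let $\mathcal E'(A)$ be its strong closure in $\mathcal E^+$. We mostly work in the smaller convex cone
\[\mathcal C(A):=\bigl\{\mu\in\mathcal E^+:\ \Supp(\mu)\text{ is a compact subset of }A\bigr\}.\]
The symbol $K\uparrow A$ refers to the compact subsets of $A$, directed by inclusion. A property holds \emph{nearly everywhere} (n.e.) on $A$ if the points of $A$ where it fails form a set of inner capacity $\cp_*$ zero.

Apart from integration theory, the proof of Theorem~\ref{th1} quotes only two basic facts. The first may be taken as the definition of the exceptional sets: for any $Q\subset X$,
\begin{equation}\label{null}
\cp_*Q=0\iff\mathcal C(Q)=\{0\}
\end{equation}
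\cite[Lemma~2.3.1]{F1}. The second is the \emph{principle of descent}: for fixed $x\in X$ and $\nu\in\mathfrak M^+$, each of $U^\mu(x)$, $I(\nu,\mu)$, $I(\mu,\mu)$, and $\mu(X)$ is a vaguely l.s.c.\ function of $\mu\in\mathfrak M^+$ (see \cite[Lemma~2.2.1]{F1} and \cite[Section~IV.1, Proposition~4]{B}). By perfectness, these functions are also strongly l.s.c.\ on $\mathcal E^+$.

Unless stated otherwise, $A\subset X$ is arbitrary, $\omega\in\mathfrak M^+$, and:
\begin{itemize}
\item[(a)] \emph{The perfect kernel $\kappa$ obeys both the domination principle and $h$-Ugaheri's maximum principle.}
\item[(b)] $\omega(X)<\infty$.
\item[(c)] \emph{$U^\omega\leqslant M$ on $A$ for some $M\in(0,\infty)$.}
\end{itemize}

\section{Inner balayage}\label{sec-main}

\subsection{The concept of inner balayage}
For every $\lambda\in\mathcal E^+$, exactly one $\lambda^A\in\mathcal E'(A)$ satisfies
\begin{equation}\label{fin}
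U^{\lambda^A}=U^\lambda\quad\text{n.e.\ on }A.
\end{equation}
This is contained in \cite[Theorem~4.3]{Z1}, and it will be proved again in Section~\ref{sec-end}.

\begin{definition}[{\cite[Definition~2.1]{Z4}}]\label{def}
A measure $\omega^A\in\mathcal E'(A)$ is an \emph{inner balayage} of $\omega\in\mathfrak M^+$ to $A$ if
\begin{equation}\label{sym}
I(\omega^A,\lambda)=I(\lambda^A,\omega)\quad\text{for all }\lambda\in\mathcal E^+.
\end{equation}
\end{definition}

\subsection{Existence and alternative characterizations}
Put $H:=h\omega(X)$ and
\begin{align*}
\mathcal E^+_H(A)&:=\bigl\{\mu\in\mathcal E^+(A):\ \mu(X)\leqslant H\bigr\},\\
\Gamma_{A,\omega}&:=\bigl\{\nu\in\mathcal E^+:\ U^\nu\geqslant U^\omega\text{ n.e.\ on }A\bigr\},
\end{align*}
and write $\mathcal E'_H(A)$ for the strong closure of $\mathcal E^+_H(A)$. The \emph{Gauss functional} for the external field $f:=-U^\omega$ is
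\[I_f(\mu):=\|\mu\|^2-2\int U^\omega\,d\mu,\quad\mu\in\mathcal E^+.\]

\begin{theorem}\label{th1}
Assume {\rm(a)--(c)}. Then $\omega$ has exactly one inner balayage $\omega^A$ to $A$. It belongs to $\mathcal E'_H(A)$, and each of the following assertions characterizes it.
\begin{itemize}
\item[{\rm(i)}] $U^{\omega^A}=U^\omega$ n.e.\ on $A$, and no other measure in $\mathcal E'_H(A)$, or even in $\mathcal E'(A)$, has this property.
\item[{\rm(ii)}] As $K\uparrow A$,
\[\omega^K\to\omega^A\text{ strongly},\qquad\omega^K\to\omega^A\text{ vaguely},\qquad U^{\omega^K}\uparrow U^{\omega^A}\text{ on }X,\]
and any one of these relations determines $\omega^A$ within $\mathcal E^+$. Here $\omega^K$ is the unique measure in $\mathcal E^+(K)$ with $U^{\omega^K}=U^\omega$ n.e.\ on $K$, and also the unique measure in $\mathcal E^+(K)$ with
\[I_f(\omega^K)=\min_{\mu\in\mathcal E^+(K)}I_f(\mu)=\min_{\mu\in\mathcal E^+_H(K)}I_f(\mu).\]
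\item[{\rm(iii)}] $\omega^A$ is the unique element of $\Gamma_{A,\omega}$ such that $U^{\omega^A}\leqslant U^\nu$ on $X$ for every $\nu\in\Gamma_{A,\omega}$.
\item[{\rm(iv)}] $\omega^A$ is the unique element of least norm in $\Gamma_{A,\omega}$.
\item[{\rm(v)}] $\omega^A$ is the unique minimizer of $I_f$ on $\mathcal E'_H(A)$, and even on $\mathcal E'(A)$.
\end{itemize}
\end{theorem}

\begin{remark}
If $U^\omega$ is in addition continuous on the compact subsets of $A$, then Theorem~\ref{th1} without (v) is \cite[Theorem~2.5 and Remark~2.6]{Z4}. Assertion (v), for $\mathcal E'_H(A)$, is proved in \cite[Theorem~2.7]{Z4} when $\kappa$ is continuous off the diagonal and vanishes at infinity, while $\Supp(\omega)$ is compact and disjoint from the closure of $A$.
\end{remark}

\section{Proof of Theorem~\ref{th1}}\label{sec-proof}

Since $\kappa\geqslant0$, any $\tau,\mu\in\mathcal E^+$ with $\tau\leqslant\mu$ satisfy
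\begin{equation}\label{mon}
\|\tau\|^2\leqslant\langle\mu,\tau\rangle\leqslant\|\mu\|^2.
\end{equation}
We begin with two standard facts (cf.\ \cite[Lemmas~3.2, 3.6]{Z4}).

\begin{lemma}\label{l-st}
An equality or inequality between Borel functions that holds n.e.\ on $A$ holds $\mu$-a.e.\ for every $\mu\in\mathcal C(A)$. The cone $\mathcal C(A)$ is strongly dense in $\mathcal E'(A)$.
\end{lemma}

\begin{proof}
If the relation failed on a set of positive $\mu$-measure, it would fail throughout a compact set $K\subset\Supp(\mu)$ with $\mu|_K\ne0$, contrary to \eqref{null}.

If $\mu\in\mathcal E^+(A)$, then $\mu|_K\to\mu$ vaguely as $K\uparrow A$, by inner regularity. Hence, by \eqref{mon} and descent, $\|\mu-\mu|_K\|^2\leqslant\|\mu\|^2-\|\mu|_K\|^2\to0$.
\end{proof}

\subsection{Truncation of a minimizing sequence}
For a Borel function $g:X\to[0,\infty]$, define
\begin{gather*}
J_g(\mu):=\|\mu\|^2-2\int g\,d\mu,\qquad w(g,A):=\inf_{\mu\in\mathcal C(A)}J_g(\mu)\in[-\infty,0],\\
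\mathcal S(g,A):=\bigl\{\sigma\in\mathcal C(A):\ U^\sigma\leqslant g\quad\sigma\text{-a.e.}\bigr\}.
\end{gather*}
Given $\mu\in\mathcal C(A)$ and $t\in(0,1)$, put
\begin{equation}\label{cut}
\tau:=\mu|_{\{(1-t)U^\mu>g\}},\qquad\sigma:=(1-t)(\mu-\tau).
\end{equation}
Then $U^\sigma\leqslant(1-t)U^\mu\leqslant g$ $\sigma$-a.e., while $g\leqslant(1-t)U^\mu$ $\tau$-a.e. Therefore
\begin{equation}\label{cut2}
\sigma\in\mathcal S(g,A)\quad\text{and}\quad\int g\,d\tau\leqslant(1-t)\langle\mu,\tau\rangle.
\end{equation}

The next lemma holds for any set $A$ and any perfect kernel.

\begin{lemma}\label{l-key}
If $w(g,A)>-\infty$, then some sequence $(\sigma_j)\subset\mathcal S(g,A)$ converges strongly to a measure $\zeta\in\mathcal E'(A)$ with $U^\zeta\geqslant g$ n.e.\ on $A$.
\end{lemma}

\begin{proof}
By hypothesis, $J:=J_g$ is finite on $\mathcal C(A)$. Let $t_j:=2^{-j}$, $j\geqslant1$, and choose $\mu_j\in\mathcal C(A)$ with $J(\mu_j)\leqslant w(g,A)+t_j^4$. The parallelogram identity gives
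\[\|\mu_j-\mu_k\|^2=2J(\mu_j)+2J(\mu_k)-4J\Bigl(\frac{\mu_j+\mu_k}{2}\Bigr)\leqslant2t_j^4+2t_k^4,\]
so $(\mu_j)$ converges strongly to some $\zeta\in\mathcal E'(A)$.

We first add mass. For any $\nu\in\mathcal C(A)$,
\[-t_j^4\leqslant J(\mu_j+t_j\nu)-J(\mu_j)=2t_j\Bigl(\langle\mu_j,\nu\rangle-\int g\,d\nu\Bigr)+t_j^2\|\nu\|^2.\]
Dividing by $t_j$ and letting $j\to\infty$, we get $\int g\,d\nu\leqslant\int U^\zeta\,d\nu<\infty$. Thus no nonzero $\nu\in\mathcal C(A)$ has its support in $\{U^\zeta<g\}$. By \eqref{null}, $U^\zeta\geqslant g$ n.e.\ on $A$.

We now remove mass. Define $\tau_j$ and $\sigma_j\in\mathcal S(g,A)$ by \eqref{cut} with $\mu=\mu_j$ and $t=t_j$. Since $\mu_j-t_j\tau_j\in\mathcal C(A)$, it follows from \eqref{cut2} and \eqref{mon} that
\begin{align*}
t_j^4\geqslant J(\mu_j)-J(\mu_j-t_j\tau_j)&=2t_j\Bigl(\langle\mu_j,\tau_j\rangle-\int g\,d\tau_j\Bigr)-t_j^2\|\tau_j\|^2\\
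&\geqslant2t_j^2\langle\mu_j,\tau_j\rangle-t_j^2\|\tau_j\|^2\geqslant t_j^2\|\tau_j\|^2.
\end{align*}
Hence $\|\tau_j\|\leqslant t_j$, and $\sigma_j=(1-t_j)(\mu_j-\tau_j)\to\zeta$ strongly.
\end{proof}

\subsection{Application of the maximum principles}
We apply Lemma~\ref{l-key} first to a potential, and then to the constant $1$.

\begin{lemma}\label{l-sw}
Let $\xi\in\mathfrak M^+$ and $w(U^\xi,A)>-\infty$. The measure $\zeta$ given by Lemma~{\rm\ref{l-key}} for $g=U^\xi$ is the unique measure in $\mathcal E'(A)$ with $U^\zeta=U^\xi$ n.e.\ on $A$. Moreover,
\begin{gather}
U^\zeta\leqslant U^\nu\text{ on }X\quad\text{if }\nu\in\mathfrak M^+\text{ and }U^\nu\geqslant U^\xi\text{ n.e.\ on }A,\label{least}\\
I(\xi,\mu)=\langle\zeta,\mu\rangle\quad\text{for all }\mu\in\mathcal E'(A).\label{rep}
\end{gather}
\end{lemma}

\begin{proof}
For $\nu$ as in \eqref{least}, we have $U^{\sigma_j}\leqslant U^\xi\leqslant U^\nu$ $\sigma_j$-a.e.\ by Lemma~\ref{l-st}. The domination principle gives $U^{\sigma_j}\leqslant U^\nu$ on $X$, and \eqref{least} follows by descent. The choice $\nu=\xi$ shows that $U^\zeta\leqslant U^\xi$ on $X$. By Lemma~\ref{l-key}, equality holds n.e.\ on $A$.

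Given $\mu\in\mathcal E'(A)$, take $\nu_k\in\mathcal C(A)$ converging strongly to $\mu$. Using in turn $U^\zeta\leqslant U^\xi$, descent, and $U^\zeta=U^\xi$ $\nu_k$-a.e., we obtain
\[\langle\zeta,\mu\rangle\leqslant I(\xi,\mu)\leqslant\liminf_{k\to\infty}I(\xi,\nu_k)=\lim_{k\to\infty}\langle\zeta,\nu_k\rangle=\langle\zeta,\mu\rangle,\]
which is \eqref{rep}.

Finally, let $\theta\in\mathcal E'(A)$ satisfy $U^\theta=U^\xi$ n.e.\ on $A$. Then $\langle\theta,\mu\rangle=I(\xi,\mu)=\langle\zeta,\mu\rangle$ for all $\mu\in\mathcal C(A)$. By density, $\theta-\zeta$ is orthogonal to both $\theta$ and $\zeta$, so it is zero.
\end{proof}

\begin{lemma}\label{l-mass}
We have $\mathcal S(U^\omega,A)\subset\mathcal E^+_H(A)$ and $w(U^\omega,A)\geqslant-4MH$.
\end{lemma}

\begin{proof}
Let $\sigma\in\mathcal S(U^\omega,A)$ and $K:=\Supp(\sigma)$. There is $c<\infty$ such that $\mu(X)\leqslant c\|\mu\|$ for all $\mu\in\mathcal C(K)$. Otherwise a sequence of probability measures on the compact set $K$ would tend to $0$ strongly, hence vaguely, which is impossible. Thus $w(1,K)\geqslant-c^2$, and Lemma~\ref{l-key} gives a strong limit $\gamma$ of measures from $\mathcal S(1,K)$ such that $U^\gamma\geqslant1$ n.e.\ on $K$, hence $\sigma$-a.e. By Ugaheri's principle and descent, $U^\gamma\leqslant h$ on $X$. By the domination principle, $U^\sigma\leqslant U^\omega$ on $X$. Therefore
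\begin{equation}\label{chain}
\sigma(X)\leqslant I(\gamma,\sigma)\leqslant I(\gamma,\omega)\leqslant h\omega(X)=H.
\end{equation}

Now let $\mu\in\mathcal C(A)$ be arbitrary. With $g=U^\omega$ and $t=1/2$, formula \eqref{cut} splits it as $\mu=2\sigma+\tau$. By (c), \eqref{cut2}, \eqref{chain}, and \eqref{mon},
\[2\int U^\omega\,d\mu\leqslant4M\sigma(X)+\langle\mu,\tau\rangle\leqslant4MH+\|\mu\|^2.\qedhere\]
\end{proof}

\subsection{Completion of the proof}\label{sec-end}
For $\lambda\in\mathcal E^+$, we have $w(U^\lambda,A)\geqslant-\|\lambda\|^2$. So Lemma~\ref{l-sw} applies to $\xi=\lambda$, and it gives the unique $\lambda^A\in\mathcal E'(A)$ satisfying \eqref{fin}. By Lemma~\ref{l-mass}, it also applies to $\xi=\omega$. From now on, $\zeta$ is the measure obtained for $\omega$. As a strong limit of measures from $\mathcal S(U^\omega,A)\subset\mathcal E^+_H(A)$, it lies in $\mathcal E'_H(A)$.

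\smallskip
\emph{Existence, uniqueness, and} (i). Applying \eqref{rep} first to $\lambda$ and then to $\omega$, we get
\begin{equation}\label{twice}
I(\lambda,\zeta)=\langle\lambda^A,\zeta\rangle=I(\omega,\lambda^A)\quad\text{for all }\lambda\in\mathcal E^+.
\end{equation}
Thus $\zeta$ satisfies \eqref{sym}. The difference of two solutions of \eqref{sym} is orthogonal to $\mathcal E^+$, hence to itself. So $\omega^A=\zeta$ is the only inner balayage, and (i) is part of Lemma~\ref{l-sw}.

\smallskip
\emph{Assertions} (iii) \emph{and} (iv). By (i), $\zeta\in\Gamma_{A,\omega}$. For any $\nu\in\Gamma_{A,\omega}$, \eqref{least} gives $U^\zeta\leqslant U^\nu$ on $X$. If $U^\nu$ is minimal as well, then $U^\nu=U^\zeta$, so $\nu-\zeta$ is orthogonal to $\mathcal E^+$ and vanishes. This proves (iii). Integrating $U^\zeta\leqslant U^\nu$ with respect to $\zeta$ yields $\|\zeta\|^2\leqslant\langle\nu,\zeta\rangle$. Equivalently, $\|\nu-\zeta\|^2\leqslant\|\nu\|^2-\|\zeta\|^2$, which proves (iv).

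\smallskip
\emph{Assertion} (v). This is immediate, since by \eqref{rep},
\begin{equation}\label{square}
I_f(\mu)=\|\mu-\zeta\|^2-\|\zeta\|^2\quad\text{for all }\mu\in\mathcal E'(A).
\end{equation}

\smallskip
\emph{Assertion} (ii). Conditions (a)--(c) hold for every compact $K\subset A$ in place of $A$. Also, $\mathcal E'(K)=\mathcal E^+(K)$ and $\mathcal E'_H(K)=\mathcal E^+_H(K)$, because the conditions $\Supp(\mu)\subset K$ and $\mu(X)\leqslant H$ are preserved under vague limits. The two descriptions of $\omega^K$ are therefore (i) and (v) for $K$.

If $\mu\in\mathcal C(A)$ and $\Supp(\mu)\subset K\subset A$, then $I_f(\omega^K)\leqslant I_f(\mu)$. By \eqref{square}, this means that
\[\|\omega^K-\zeta\|\leqslant\|\mu-\zeta\|.\]
The right-hand side can be made arbitrarily small, so $\omega^K\to\zeta$ strongly, and hence vaguely. For compact $K\subset K'\subset A$, both $\omega^{K'}$ and $\zeta$ belong to $\Gamma_{K,\omega}$. By (iii) for $K$, the net $(U^{\omega^K})$ therefore increases and is bounded above by $U^\zeta$. By descent, its limit is $U^\zeta$ at every point. Each of the three relations determines $\zeta$, since both topologies are Hausdorff and, as seen in the proof of (iii), a measure in $\mathcal E^+$ is determined by its potential. The theorem is proved.\qed

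\section{Some further consequences}\label{sec-further}

Ugaheri's principle, (b), and (c) entered only through Lemma~\ref{l-mass}. Without them, the proof gives an exact criterion for existence. It is an inner counterpart of Fuglede's sufficient condition \cite{F2} that the function $1_AU^\omega$ have finite upper capacity.

\begin{proposition}
Let $\kappa$ be perfect and satisfy the domination principle, and let $\omega\in\mathfrak M^+$ and $A\subset X$ be arbitrary. Then $\omega^A$ exists in the sense of Definition~{\rm\ref{def}} if and only if $w(U^\omega,A)>-\infty$.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{l-sw} and \eqref{twice}. Conversely, suppose that $\omega^A$ exists. Every $\mu\in\mathcal C(A)$ satisfies $\mu^A=\mu$, so \eqref{sym} gives $I(\omega,\mu)=\langle\omega^A,\mu\rangle$. Hence $w(U^\omega,A)\geqslant-\|\omega^A\|^2$.
\end{proof}

The passage to outer balayage is the same as in \cite[Section~2.3]{Z4}. Write \emph{q.e.} in place of n.e.\ when the exceptional set has outer capacity zero. The \emph{outer balayage} $\omega^{*A}$ is defined as in Definition~\ref{def}, with q.e.\ in \eqref{fin}.

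\begin{proposition}
Assume {\rm(a)--(c)}. If $X$ is $\sigma$-compact and perfectly normal, and $A$ is Borel, then $\omega^{*A}=\omega^A$, and Theorem~{\rm\ref{th1}} holds with q.e.\ in place of n.e.
\end{proposition}

\begin{proof}
For a perfect kernel on such a space, the inner and outer capacities of every Borel set agree \cite[Theorem~4.5]{F1}. All the exceptional sets in question are Borel, so n.e.\ and q.e.\ have the same meaning.
\end{proof}

\end{document}
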